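\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bS}{{\bar\Sigma}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\one}{\mathbf{1}}
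\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Anticyclotomic $p$-adic BSD over totally real fields]{On the anticyclotomic $p$-adic Birch and Swinnerton-Dyer formula over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a totally real field of degree $d$. We prove a formula of Birch and Swinnerton-Dyer type for the algebraic counterpart of Hsieh's $d$-variable anticyclotomic $p$-adic $L$-function: a lower bound for its order of vanishing, and the value of the corresponding Taylor coefficient up to a $p$-adic unit. The bound is unconditional, and for $d\geqslant2$ the formula requires only the finiteness of the $p$-primary Tate--Shafarevich group. In rank $d$ the result has the shape of the Bertolini--Darmon--Prasanna formula, with a $d\times d$ determinant of logarithms in place of the logarithm of a Heegner point. For Hsieh's function itself, our results are conditional on the Iwasawa main conjecture.
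\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a totally real field $F$ of degree $d$, let $K/F$ be a totally imaginary quadratic extension with non-trivial automorphism $\tau$, and let $p$ be a prime. We suppose throughout that
\begin{equation}\label{spl}
\textrm{every prime of $F$ above $p$ splits in $K$,}\tag{spl}
\end{equation}
and we write the set of primes of $K$ above $p$ as $\Sigma\sqcup\bS$, with $\bS=\tau\Sigma$. Let $K_\infty/K$ be the anticyclotomic $\Z_p^d$-extension, with Galois group $\Gamma$, and let $J$ be the augmentation ideal of $\Lambda=\Z_p[[\Gamma]]$.

When $F=\Q$ and $K$ satisfies the Heegner hypothesis, Bertolini--Darmon--Prasanna \cite{BDP} attached to these data a $p$-adic $L$-function interpolating central values of twists of $E/K$ by characters of $\Gamma$ of infinite order. They proved that its value at the trivial character $\one$ is, up to an explicit rational factor,
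\begin{equation}\label{bdp}
\Bigl(\frac{1-a_p(E)+p}{p}\Bigr)^2\cdot\log(z_K)^2,
\end{equation}
where $z_K\in E(K)$ is a Heegner point. Agboola--Castella \cite{AC} conjectured an extension of \eqref{bdp} to higher rank. For the characteristic power series of the associated Selmer group, they proved under some hypotheses the predicted lower bound for the order of vanishing and the predicted coefficient up to a unit. This extended a rank one result of Jetchev--Skinner--Wan \cite{JSW}, and was itself extended in \cite{CHKLL,Sano}.

Hsieh \cite{Hsieh} constructed the analogous $p$-adic $L$-function $L_\Sigma(E)$, in $d$ variables, over a general $F$. The characters that it interpolates dominate $E$ at all $d$ infinite places. It is thus different from the function of Liu--Zhang--Zhang \cite{LZZ}, which is related to Heegner points on Shimura curves. This leaves the problem of finding what replaces \eqref{bdp}, and its extension to higher rank, when $d>1$. In this paper we solve that problem on the algebraic side.

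Let $X_\Sigma$ be the Pontryagin dual of the group of classes in $H^1(K_\infty,E[p^\infty])$ that are trivial at all places not above $\Sigma$. Let $\cF_\Sigma\in\Lambda$ generate its characteristic ideal, with $\cF_\Sigma=0$ if $X_\Sigma$ is not torsion. According to the main conjecture \cite{Gr94}, $\cF_\Sigma$ and $L_\Sigma(E)$ should differ by a unit. Let $r^+$ and $r^-$ be the coranks of the $p^\infty$-Selmer groups over $F$ of $E$ and of its twist by $K/F$, and put
\begin{equation}\label{nu}
r=r^++r^-,\qquad \nu=\max\{0,\ r-d,\ 2(r^+-d),\ 2(r^--d)\}.
\end{equation}
We write $c_\fl$ for the Tamagawa number and $L_\fl(E,s)$ for the Euler factor of $E$ at a prime $\fl$ of $F$. The symbol $\sim$ denotes equality up to a factor in $\Z_p^\times$.

\begin{thm}[\emph{cf.} Theorems~\ref{A} and \ref{B}]\label{intro}
We have $\cF_\Sigma\in J^\nu$. If $d\geqslant2$ and $\Sha(E/K)[p^\infty]$ is finite, then the image of $\cF_\Sigma$ in $J^\nu/J^{\nu+1}$ satisfies
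\begin{equation}\label{formula}
\bar\cF_\Sigma\sim\prod_{\pp\mid p}L_\pp(E,1)^{-2}\cdot\Reg_\Sigma\cdot\frac{\#\Sha(E/K)[p^\infty]}{(\#E(K)_{\rm tors})^2}\cdot\prod_{\fl\ {\rm split\ in}\ K}c_\fl^2 .
\end{equation}
\end{thm}

No condition is imposed on the reduction of $E$ or on the Galois action on $E[p]$, and $p$ may be $2$ or ramified in $F$. The regulator $\Reg_\Sigma$ is constructed in \S\ref{sec:reg}. Its shape is easily described when the formal group logarithms at the primes of $\Sigma$ give a surjection
\[
\log_\Sigma:E(K)\otimes\Q_p\longrightarrow F\otimes\Q_p .
\]
Choose a basis $x_1,\dots,x_{r-d},y_1,\dots,y_d$ of $E(K)\otimes\Z_p$ modulo torsion with $\log_\Sigma x_i=0$. If $|r^+-r^-|\leqslant d$, then $\nu=r-d$ and
\begin{equation}\label{balanced}
\Reg_\Sigma\sim\det(\log_\Sigma y_1,\dots,\log_\Sigma y_d)^2\cdot\det\bigl(h(x_i,\tau x_j)\bigr)_{i,j},
\end{equation}
where $h$ is an anticyclotomic height pairing. If $|r^+-r^-|>d$, the last determinant vanishes and second-order heights take its place (Lemma~\ref{explicit}).

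\begin{rem}
For $d=1$ and $r$ odd, $\nu=2(\max\{r^+,r^-\}-1)$, as in \cite{AC}. For $d>1$ it is not enough to replace $1$ by $d$ in this expression, since $r-d$ is larger when $|r^+-r^-|<d$. If $r=d$ and $\log_\Sigma$ is bijective, no heights occur, and \eqref{formula} is the analogue of \eqref{bdp} with $d$ points in place of one. The special role of rank $d$ agrees with the plectic philosophy of Nekov\'a\v{r}--Scholl \cite{NS}; compare \cite{FG}.
\end{rem}

For curves defined over $\Q$ we can say more (Theorem~\ref{C}). We give conditions under which $X_\Sigma$ is torsion and both sides of \eqref{formula} are non-zero. We also show that over multiquadratic fields a rank $r<d$ forces a zero of order at least $d-r$.

We should be clear about what is not proved here. Our theorems concern $\cF_\Sigma$. To transfer them to $L_\Sigma(E)$ one needs the main conjecture, which to our knowledge is open for $d>1$. Also, apart from the cases just mentioned, we do not show that $\Reg_\Sigma\neq0$.

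The extra vanishing in \eqref{nu} comes from the isotropy of the $\tau$-eigenspaces under anticyclotomic heights. This was exploited by Bertolini--Darmon \cite{BD95,BD96} and, for the Selmer group considered here with $d=1$, by Agboola--Castella \cite{AC}. Those works treat one variable. We apply the isotropy directly to a presentation matrix, which handles all the variables at once. The definition of heights by Bockstein maps is Nekov\'a\v{r}'s \cite[\S11]{Nek}, and the descent by determinants follows the method of Perrin-Riou \cite{PR} and Sano \cite{Sano}; see also \cite{MS}.

Section~2 constructs the heights and the regulator, and states the resulting conjecture for $L_\Sigma(E)$. The theorems are stated in full and proved in Section~3.

\section{The conjecture}

\subsection{Selmer groups}

Put $T=T_pE$ and $V=T\otimes\Q_p$. Fix a finite $\tau$-stable set $S$ of finite places of $K$ containing those above $p$, those of bad reduction and those ramified over $F$. Let $G$ be the Galois group of the maximal extension of $K$ unramified outside $S$. We write ${}^\vee$ for Pontryagin duals and ${}^*$ for $\Q_p$-linear duals. Recall that $H^0(K_v,V)=H^2(K_v,V)=0$ for all finite $v$, and that $H^1(K_v,V)=0$ for $v\nmid p$.

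Let $L_v\subset H^1(K_v,T)$ be the $p$-adic completion of $E(K_v)$, and put
\[
W_\Sigma=\bigoplus_{v\in\Sigma}L_v\otimes\Q_p,\qquad
S_\Sigma=\ker\Bigl(H^1(G,V)\to\bigoplus_{v\in\Sigma}H^1(K_v,V)\Bigr).
\]
Define $W_\bS$ and $S_\bS=\tau S_\Sigma$ in the same way. By \eqref{spl}, $\dim W_\Sigma=d$. Let $M\subset H^1(G,V)$ be the usual Selmer group, consisting of the classes lying in $L_v\otimes\Q_p$ at every $v\mid p$. Its $\tau$-eigenspaces $M^\pm$ have dimensions $r^\pm$. We denote by $\loc_\Sigma:M\to W_\Sigma$ the restriction map.

\begin{lem}\label{decomp}
A prime $v\nmid p$ of $K$ splits completely in $K_\infty$ if and only if $\tau v=v$. If $d\geqslant2$, the decomposition group in $\Gamma$ of every $v\mid p$ has rank at least $2$.
\end{lem}

\begin{proof}
If $v\nmid p$ and $\tau v=v$, the Frobenius $\gamma_v\in\Gamma$ is both fixed and inverted by $\tau$, hence trivial.

Since $\cO_F^\times$ has finite index in $\cO_K^\times$, class field theory identifies $\Gamma\otimes\Q_p$ with $\bigoplus_{w\in\Sigma}K_w$, the image of $u\in(\cO_K\otimes\Z_p)^\times$ being $(\log_w(u/\tau u))_w$. Suppose that $\tau v\neq v$, and let $a$ generate a power of $v$. By the reciprocity law, the decomposition group of $v$ contains an element whose $w$-component is $\log_w(a/\tau a)$ for each $w\in\Sigma\smallsetminus\{v,\tau v\}$. These components are non-zero, because $a/\tau a$ is a $w$-unit and not a root of unity. This settles the case $v\nmid p$.

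If $v\mid p$, the inertia group spans the factor $K_w$ with $w\in\{v,\tau v\}$. Either this is the only factor, and it has dimension $d$, or the element just constructed lies outside it.
\end{proof}

Let $\bT=T\otimes\Lambda$, with $G$ acting on $\Lambda$ by the inverse of the tautological character, and set
\[
C={\rm Cone}\Bigl(\RG(G,\bT)\to\bigoplus_{v\in\Sigma}\RG(K_v,\bT)\Bigr)[-1],\qquad C_0=C\otimes^{\mathbf L}_\Lambda\Lambda/J.
\]
We use the following standard facts on Selmer complexes \cite[\S\S4--6, 8]{Nek}. The complex $C$ is perfect, and its formation commutes with base change. Poitou--Tate duality gives identifications
\begin{equation}\label{rational}
H^1(C_0)\otimes\Q_p=S_\Sigma,\qquad H^2(C_0)\otimes\Q_p=S_\bS^*,
\end{equation}
and an exact sequence
\begin{equation}\label{PT}
0\to X_\Sigma\to H^2(C)\to\bigoplus_{v\in S\smallsetminus\Sigma}H^2(K_v,\bT)\to E(K_\infty)[p^\infty]^\vee\to0 .
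\end{equation}
We let $\Gamma$ act on $X_\Sigma$ so that \eqref{PT} is $\Lambda$-linear. The opposite convention changes $\bar\cF_\Sigma$ only by a sign.

\begin{lem}\label{square}
The complex $C$ is quasi-isomorphic to a complex $\Lambda^m\xrightarrow{\Psi}\Lambda^m$ in degrees $1$ and $2$.
\end{lem}

\begin{proof}
It suffices to show that $C\otimes^{\mathbf L}\mathbf F_p$ has cohomology only in degrees $1$ and $2$, with Euler characteristic zero. Its $H^0$ vanishes because $\Sigma\neq\emptyset$. Its $H^3$ is dual to the kernel of $E(K)[p]\to\bigoplus_{v\in S\smallsetminus\Sigma}E(K_v)[p]$, and so vanishes too. By Tate's formulas, the Euler characteristics of $\RG(G,E[p])$ and of $\bigoplus_{v\in\Sigma}\RG(K_v,E[p])$ both equal $-2d$.
\end{proof}

Put $D=\det\Psi$. Then $H^2(C)$ is torsion if and only if $D\neq0$, in which case $D$ generates its characteristic ideal.

\subsection{Height pairings}

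Let $R$ be the localization of $\Lambda$ at $J$, with maximal ideal $\m$. Its residue field is $\Q_p$, and $\m^k/\m^{k+1}=(J^k/J^{k+1})\otimes\Q_p$. As each $J^k/J^{k+1}$ is $\Z_p$-free, we have $\m^k\cap\Lambda=J^k$.

Let $n=\dim S_\Sigma$. After constant changes of basis we may write
\[
\Psi=\begin{pmatrix}\Psi_{11}&\Psi_{12}\\ \Psi_{21}&\Psi_{22}\end{pmatrix}\equiv\begin{pmatrix}0&0\\0&B\end{pmatrix}\pmod J,
\]
where $\Psi_{11}$ has size $n$ and $\det B\sim\#H^2(C_0)_{\rm tors}$. The first $n$ basis vectors of the source and of the target give bases of $H^1(C_0)$ and of $H^2(C_0)$ modulo torsion. The block $\Psi_{22}$ is invertible over $R$. Setting $\Phi=\Psi_{11}-\Psi_{12}\Psi_{22}^{-1}\Psi_{21}$, we obtain
\begin{equation}\label{schur}
D=\det\Psi_{22}\cdot\det\Phi,
\end{equation}
and a quasi-isomorphism
\begin{equation}\label{minimal}
C\otimes R\simeq\bigl[S_\Sigma\otimes R\xrightarrow{\ \Phi\ }S_\bS^*\otimes R\bigr],\qquad\Phi\equiv0\pmod\m,
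\end{equation}
which reduces modulo $\m$ to \eqref{rational}.

A quasi-isomorphism between two complexes of the form \eqref{minimal} is an isomorphism modulo $\m$, hence an isomorphism. So $\Phi$ is unique up to multiplication on either side by matrices congruent to $1$ modulo $\m$. In particular, viewing $\Phi$ as an $R$-valued pairing, its reduction
\[
h:S_\Sigma\times S_\bS\longrightarrow\m/\m^2
\]
is canonical. It is the pairing given by the Bockstein map of $C\otimes^{\mathbf L}R/\m^2$, and we call it the \emph{anticyclotomic height pairing}.

Put $Z=S_\Sigma\cap S_\bS$. This space is stable under $\tau$; let $Z^\pm$ be its eigenspaces.

\begin{lem}\label{isotropic}
For each sign, $\dim Z^\pm\geqslant r^\pm-d$ and $h(Z^\pm,Z^\pm)=0$.
\end{lem}

\begin{proof}
An eigenvector of $\tau$ that is trivial at $\Sigma$ is also trivial at $\bS$. So $Z^\pm$ contains the kernel of $M^\pm\to W_\Sigma$, which gives the first assertion.

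The map $C\to\RG(G,\bT)$ commutes with Bockstein maps. On $H^1(G,V)$ the Bockstein map is, up to sign, cup product with the tautological class $\varphi\in H^1(G,\Q_p)\otimes\m/\m^2$. Moreover, evaluation of $S_\bS^*$ at an element $y\in Z$ factors through $H^2(G,V)$, where it is given by the Poitou--Tate pairing $\langle\ ,\ \rangle:H^2(G,V)\times Z\to\Q_p$. Hence
\[
h(x,y)=\pm\langle\varphi\cup x,y\rangle\qquad(x\in S_\Sigma,\ y\in Z).
\]
Every coordinate of $\varphi$ factors through $\Gamma$, and so lies in $H^1(G,\Q_p)^-$. For $x\in Z^\pm$ the coordinates of $\varphi\cup x$ therefore lie in $H^2(G,V)^\mp$. This space is orthogonal to $Z^\pm$, since the Poitou--Tate pairing is $\tau$-invariant.
\end{proof}

\begin{prop}\label{order}
We have $\det\Phi\in\m^n$ and $\det\Phi\in\m^\nu$.
\end{prop}

\begin{proof}
The entries of $\Phi$ lie in $\m$, so $\det\Phi\in\m^n$. Since $S_\Sigma\supset\ker(\loc_\Sigma)$, we have $n\geqslant r-d$.

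Now fix a sign, and choose a basis $x_1,\dots,x_n$ of $S_\Sigma$ whose first $z$ members form a basis of $Z^\pm$. Put $a_i=1$ for $i\leqslant z$ and $a_i=0$ otherwise. By Lemma~\ref{isotropic},
\begin{equation}\label{weights}
\Phi(x_i,\tau x_j)\in\m^{a_i+a_j}\qquad\textrm{for all $i,j$.}
\end{equation}
Every term in the expansion of the determinant thus lies in $\m^{2z}$, and $z\geqslant r^\pm-d$.
\end{proof}

By Proposition~\ref{order} and the uniqueness of $\Phi$, the class of $\det\Phi$ defines a canonical linear map
\[
\disc:\det S_\Sigma\otimes\det S_\bS\longrightarrow\m^\nu/\m^{\nu+1},
\]
where $\det$ of a vector space is its top exterior power.

\subsection{The regulator}\label{sec:reg}

As $H^0(K_v,T)=0$, the inclusion of $L_v$ defines a map $L_v[-1]\to\RG(K_v,T)$. Let $Q_v$ be its cone. By local duality, the cohomology of $Q_v$ consists of
\begin{equation}\label{Qv}
H^1(Q_v)=\Hom(L_v,\Z_p),\qquad H^2(Q_v)=(L_v)_{\rm tors}^\vee .
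\end{equation}
Define
\[
C^\sharp={\rm Cone}\Bigl(\RG(G,T)\to\bigoplus_{v\in\Sigma}Q_v\Bigr)[-1],\qquad
C_f={\rm Cone}\Bigl(\RG(G,T)\to\bigoplus_{v\in S}Q_v\Bigr)[-1].
\]
There are exact triangles
\begin{equation}\label{triangles}
C_0\to C^\sharp\to\bigoplus_{v\in\Sigma}L_v[-1],\qquad C_f\to C^\sharp\to\bigoplus_{v\in S\smallsetminus\Sigma}Q_v .
\end{equation}
The complex $C_f$ is the Bloch--Kato complex of $T$. By Poitou--Tate duality (see \cite[\S1.5]{BF}), $H^1(C_f)$ is the pro-$p$ Selmer group of $E/K$, and the remaining cohomology is
\begin{equation}\label{Cf}
H^2(C_f)=\Sel_{p^\infty}(E/K)^\vee,\qquad H^3(C_f)=E(K)[p^\infty]^\vee .
\end{equation}
Put $M^\sharp=H^1(C^\sharp)\otimes\Q_p$ and $N=\ker(M\to W_\bS)$. Duality identifies $H^2(C^\sharp)\otimes\Q_p$ with $N^*$, and \eqref{triangles} gives exact sequences
\begin{gather}
0\to S_\Sigma\to M^\sharp\to W_\Sigma\to S_\bS^*\to N^*\to0,\label{seq1}\\
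0\to M\to M^\sharp\to W_\bS^*\to M^*\to N^*\to0.\label{seq2}
\end{gather}
Up to sign, the map $W_\bS^*\to M^*$ is dual to restriction, and the maps onto $N^*$ are dual to inclusions. Taking determinants and cancelling $\det M^\sharp$ and $\det N^*$, we get an isomorphism, well defined up to sign,
\[
\delta:(\det M)^{\otimes2}\xrightarrow{\ \sim\ }\det S_\Sigma\otimes\det S_\bS\otimes\det W_\Sigma\otimes\det W_\bS .
\]

The logarithms attached to N\'eron differentials at the primes above $p$ identify both $W_\Sigma$ and $W_\bS$ with $F\otimes\Q_p$. Let $\Log$ denote the resulting maps from $\det W_\Sigma$ and $\det W_\bS$ to $\Q_p$, determinants being computed in a $\Z_p$-basis of $\cO_F\otimes\Z_p$.

\begin{defn}
Suppose that $\Sha(E/K)[p^\infty]$ is finite, so that $M=E(K)\otimes\Q_p$. Let $\mathbf P\in\det M$ be the exterior product of a basis of $E(K)$ modulo torsion. The \emph{$\Sigma$-regulator} is
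\[
\Reg_\Sigma=(\disc\otimes\Log\otimes\Log)\bigl(\delta(\mathbf P\otimes\mathbf P)\bigr)\in(J^\nu/J^{\nu+1})\otimes\Q_p .
\]
It is well defined up to $\Z_p^\times$.
\end{defn}

The next two lemmas make it explicit in the extreme cases.

\begin{lem}\label{explicit}
Suppose that $\Sha(E/K)[p^\infty]$ is finite and that $\loc_\Sigma$ is surjective. Then $S_\Sigma=\ker(\loc_\Sigma)$. Choose $x_i$ and $y_j$ as in the Introduction.
\begin{itemize}
\item[(i)] If $|r^+-r^-|\leqslant d$, then $\nu=r-d$ and \eqref{balanced} holds.
\item[(ii)] If $|r^+-r^-|>d$, then $\nu=2\rho$ with $\rho=\max\{r^+,r^-\}-d$. Take $x_1,\dots,x_\rho$ in the larger eigenspace. Then
\[
\Reg_\Sigma\sim\det(\log_\Sigma y_1,\dots,\log_\Sigma y_d)^2\cdot
\det\begin{pmatrix}h^{(2)}(x_i,\tau x_j)&h(x_i,\tau x_l)\\ h(x_k,\tau x_j)&0\end{pmatrix},
\]
where $i,j\leqslant\rho<k,l$ and $h^{(2)}(x_i,\tau x_j)$ is the class of $\Phi(x_i,\tau x_j)$ in $\m^2/\m^3$.
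\end{itemize}
\end{lem}

\begin{proof}
Applying $\tau$, we see that $M\to W_\bS$ is also surjective. So $M^\sharp=M$ by \eqref{seq2}, and then \eqref{seq1} gives $S_\Sigma=\ker(\loc_\Sigma)$ and $S_\bS=N$. Thus $\delta$ is the tensor product of the isomorphisms given by $0\to S_\Sigma\to M\to W_\Sigma\to0$ and by its conjugate. It follows that
\[
\Reg_\Sigma\sim\det(\log_\Sigma y_1,\dots,\log_\Sigma y_d)^2\cdot\det\bigl(\Phi(x_i,\tau x_j)\bigr)\pmod{\m^{\nu+1}}.
\]
In case (i) the matrix has size $\nu$, so only its reduction $h$ contributes. In case (ii), \eqref{weights} holds with $a_i=1$ exactly for $i\leqslant\rho$, and only the class of each entry in $\m^{a_i+a_j}/\m^{a_i+a_j+1}$ contributes. For $i,j>\rho$ that class is zero.
\end{proof}

\begin{lem}\label{zero}
If $r=0$, then $S_\Sigma$ is the kernel of an alternating form on a space of dimension $d$. Up to $\Z_p^\times$, $\Reg_\Sigma$ is the square of the Pfaffian of this form in a basis dual to one of $\cO_F\otimes\Z_p$.
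\end{lem}

\begin{proof}
By \eqref{seq2} we have $M^\sharp\simeq W_\bS^*$. By \eqref{seq1}, $S_\Sigma$ is the kernel and $\Reg_\Sigma$ is the determinant of the composite $W_\bS^*\simeq M^\sharp\to W_\Sigma$. If $W_\Sigma$ is identified with $W_\bS$ by $\tau$, this map becomes the form
\[
(m,m')\longmapsto\sum_{v\in\Sigma}\langle m,\tau m'\rangle_v
\]
on $M^\sharp$, where $\langle\ ,\ \rangle_v$ is the local Tate pairing. That pairing is symmetric, so $\langle m,\tau m\rangle_{\tau v}=\langle m,\tau m\rangle_v$. The global reciprocity law now gives $2\sum_{v\in\Sigma}\langle m,\tau m\rangle_v=0$.
\end{proof}

\subsection{A conjecture for $L_\Sigma(E)$}\label{sec:conj}

In this subsection only, suppose that $E$ is modular, that $p$ is odd and unramified in $F$, that $E$ has good reduction above $p$, and that every prime of bad reduction splits in $K$. Then \cite{Hsieh} provides an element $L_\Sigma(E)\in\cO[[\Gamma]]$, where $\cO$ is the ring of integers of $\mathbf C_p$. It interpolates normalized central values $L(E/K,\chi,1)$ for characters $\chi$ of $\Gamma$ whose infinity type is dominant for the CM type attached to $\Sigma$. We label the CM type so that the main conjecture reads
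\begin{equation}\label{IMC}
L_\Sigma(E)\,\cO[[\Gamma]]=\cF_\Sigma\,\cO[[\Gamma]].\tag{IMC}
\end{equation}

\begin{conj}\label{conj}
The element $L_\Sigma(E)$ lies in $J^\nu\cO[[\Gamma]]$, and its class modulo $J^{\nu+1}$ equals the right-hand side of \eqref{formula} up to a factor in $\cO^\times$.
\end{conj}

\section{Main results}

\subsection{Statements}

We again assume only \eqref{spl}.

\begin{thm}\label{A}
We have $\ord_J\cF_\Sigma\geqslant\max\{\nu,\dim S_\Sigma\}$. Moreover, $\cF_\Sigma(\one)\neq0$ if and only if $S_\Sigma=0$.
\end{thm}

\begin{thm}\label{B}
Suppose that $\Sha(E/K)[p^\infty]$ is finite. If $d=1$, suppose also that $E(K_{\infty,w})[p^\infty]$ is finite for all $w\mid p$. Then \eqref{formula} holds.
\end{thm}

The following consequence is immediate.

\begin{cor}
In the setting of \S\ref{sec:conj}, if $\cF_\Sigma$ divides $L_\Sigma(E)$ then $L_\Sigma(E)\in J^\nu\cO[[\Gamma]]$. Under the hypotheses of Theorem~\ref{B}, \eqref{IMC} implies Conjecture~\ref{conj}.
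\end{cor}

For the remaining statements, let $E$ be defined over $\Q$ and let $F/\Q$ be abelian. Let $K=FK_0$, where $K_0$ is an imaginary quadratic field in which $p=\pp_0\bar\pp_0$ splits, and let $\Sigma$ be the set of primes above $\pp_0$. We identify $\Gal(K/K_0)$ with $\Gal(F/\Q)$.

\begin{thm}\label{C}\hfill
\begin{itemize}
\item[(i)] Let $F$ be multiquadratic. For each character $\chi$ of $\Gal(F/\Q)$, let $r_\chi$ be the $p^\infty$-Selmer corank of the twist $E^\chi$ over $K_0$. Then
\[
\ord_J\cF_\Sigma\geqslant\sum_\chi|r_\chi-1|\geqslant|r-d|.
\]
\item[(ii)] Suppose that $F$ is multiquadratic or that $E$ has no complex multiplication. If $\Sha(E/K)[p^\infty]$ is finite and $E(K)\otimes\Q$ is the regular representation of $\Gal(K/K_0)$, then $X_\Sigma$ is torsion, $\cF_\Sigma(\one)\neq0$, and
\[
\Reg_\Sigma\sim\det(\log_\Sigma P_1,\dots,\log_\Sigma P_d)^2\neq0
\]
for any basis $P_1,\dots,P_d$ of $E(K)$ modulo torsion.
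\end{itemize}
\end{thm}

\begin{rem}
By Gross--Zagier and Kolyvagin, the hypotheses of (ii) hold for multiquadratic $F$ when every $L(E^\chi/K_0,s)$ has a simple zero at $s=1$. The preprint \cite{OAI} proves that a density one set of quadratic twists of any elliptic curve over $\Q$ has analytic rank at most one. Granting this, such pairs $(F,K_0)$ exist in every degree $d=2^k$ whenever $E$ has analytic rank at most one. Indeed, adjoin square roots of positive integers one at a time, keeping all the twists $E^\chi$ of analytic rank at most one. Then choose $K_0$ so that $p$ and all primes dividing the conductors of the $E^\chi$ split, and so that the twists of the $E^\chi$ by $K_0$ have analytic rank at most one. Each $L(E^\chi/K_0,s)$ then vanishes to an odd order that is at most two. No other statement in this paper depends on \cite{OAI}.
\end{rem}

\subsection{Proof of Theorem~\ref{A}}

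For every $v\in S$, the group
\[
H^2(K_v,\bT)/J=H^2(K_v,T)=E(K_v)[p^\infty]^\vee
\]
is finite. By Nakayama's lemma $H^2(K_v,\bT)\otimes R=0$, and so \eqref{PT} and \eqref{minimal} give
\[
X_\Sigma\otimes R\simeq H^2(C)\otimes R\simeq{\rm coker}\,\Phi.
\]
Hence $\cF_\Sigma R=(\det\Phi)R$; this includes the case where both sides are zero. The inequality follows from Proposition~\ref{order} and the equality $\m^k\cap\Lambda=J^k$. Finally, $\det\Phi$ is a unit of $R$ exactly when $n=0$.\qed

\subsection{Calculation of the local factors}

Put
\[
b=\prod_{v\in S,\ v\nmid p}\#E(K_v)[p^\infty].
\]

\begin{prop}\label{away}
Under the hypotheses of Theorem~\ref{B}, we have $D=g\cdot\cF_\Sigma$ for some $g\in\Lambda$ with
\[
g(\one)\sim b\cdot\prod_{\fl\nmid p\ {\rm split\ in}\ K}c_\fl^{-2}.
\]
\end{prop}

\begin{proof}
Let $v\in\bS$, with decomposition group $\Gamma_v$, and let $w\mid v$. By local duality,
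\[
H^2(K_v,\bT)\simeq\Lambda\otimes_{\Z_p[[\Gamma_v]]}E(K_{\infty,w})[p^\infty]^\vee .
\]
If $d\geqslant2$, then $\Gamma_v$ has rank at least $2$ by Lemma~\ref{decomp}. Since $E(K_{\infty,w})[p^\infty]^\vee$ is finitely generated over $\Z_p$, the module $H^2(K_v,\bT)$ is then pseudo-null, and so is $E(K_\infty)[p^\infty]^\vee$. If $d=1$, both modules are finite by hypothesis. By \eqref{PT} we may therefore take for $g$ a unit multiple of $\prod g_v$, where $g_v$ is a characteristic element of $H^2(K_v,\bT)$ and $v\nmid p$ runs over $S$.

For such a $v$, let $I_v$ be the inertia group, ${\rm Fr}$ the Frobenius, and $Y=T(-1)_{I_v}=(E[p^\infty]^{I_v})^\vee$. Then $H^2(K_v,\bT)$ is the cokernel of ${\rm Fr}\otimes\gamma_v^{-1}-1$ on $Y\otimes\Lambda$. The group of coinvariants $Y_{\rm Fr}$ has order $\#E(K_v)[p^\infty]$.

If $\tau v=v$, then $\gamma_v=1$ and the cokernel is $Y_{\rm Fr}\otimes\Lambda$. So $g_v(\one)\sim\#E(K_v)[p^\infty]$.

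If $\tau v\neq v$, then $\gamma_v\neq1$ by Lemma~\ref{decomp}. The cokernel on $Y_{\rm tors}\otimes\Lambda$ is killed by a power of $p$ and by $\gamma_v^k-1$ for some $k\geqslant1$, so it is pseudo-null. Writing $Y'=Y/Y_{\rm tors}$, we get
\[
g_v(\one)\sim\det({\rm Fr}-1\mid Y')\sim\#Y'_{\rm Fr}=\frac{\#Y_{\rm Fr}}{\#(Y_{\rm tors})_{\rm Fr}},
\]
the last equality because ${\rm Fr}-1$ is injective on $Y'$. The group $Y_{\rm tors}$ is dual to the $p$-part of the geometric component group at $v$, so the denominator is the $p$-part of the Tamagawa number at $v$. Each split prime of $F$ lies below two such places $v$, and the result follows.
\end{proof}

For a finitely generated $\Z_p$-module $Y$, define a lattice in $\det(Y\otimes\Q_p)$ by
\[
\det Y=(\#Y_{\rm tors})^{-1}\cdot{\textstyle\bigwedge^{\rm top}}(Y/Y_{\rm tors}).
\]
This construction is multiplicative in exact sequences. Put $\lambda_\Sigma=\bigotimes_{v\in\Sigma}\det L_v$, a lattice in $\det W_\Sigma$, and define $\lambda_\bS$ likewise.

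\begin{lem}\label{atp}
Both $\Log(\lambda_\Sigma)$ and $\Log(\lambda_\bS)$ are generated by $\prod_{\pp\mid p}c_\pp^{-1}L_\pp(E,1)$.
\end{lem}

\begin{proof}
Let $v\mid\pp\mid p$, so that $K_v=F_\pp$, and let $q$ be the order of the residue field. For large $k$ the logarithm maps the $k$-th step $E_k$ of the formal group filtration isomorphically onto $\pp^k\cO_{F_\pp}$, which has index $q^k$ in $\cO_{F_\pp}$. The group of non-singular points of the reduction has order $q\,L_\pp(E,1)^{-1}$, so
\[
[E(F_\pp):E_k]=c_\pp\cdot q\,L_\pp(E,1)^{-1}\cdot q^{k-1}.
\]
Since $\det L_v=[E(F_\pp):E_k]^{-1}\det E_k$, the image of $\det L_v$ is generated by $c_\pp^{-1}L_\pp(E,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

For a perfect complex $P$ of $\Z_p$-modules put
\[
\Delta(P)=\bigotimes_i\bigl(\det H^i(P)\bigr)^{(-1)^{i+1}}.
\]
By the long exact cohomology sequence, $\Delta$ is multiplicative in exact triangles.

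The lattice $\Delta(C_0)\subset\det S_\Sigma\otimes\det S_\bS$ is generated by $\#H^2(C_0)_{\rm tors}$ times the vector determined by the bases used to define $\Phi$. Since $\det\Psi_{22}(\one)\sim\#H^2(C_0)_{\rm tors}$, equation \eqref{schur} shows that the class $\bar D$ of $D$ in $\m^\nu/\m^{\nu+1}$ satisfies
\begin{equation}\label{step1}
\disc\bigl(\Delta(C_0)\bigr)=\Z_p\cdot\bar D .
\end{equation}

Let $t=\#E(K)[p^\infty]$ and $s=\#\Sha(E/K)[p^\infty]$. We have $H^1(C_f)=E(K)\otimes\Z_p$. By \eqref{Cf}, $H^2(C_f)$ is an extension of $\Hom(E(K),\Z_p)$ by a group of order $s$, and $H^3(C_f)$ has order $t$. Therefore
\begin{equation}\label{step2}
\Delta(C_f)=\Z_p\cdot s\,t^{-2}\,(\mathbf P\otimes\mathbf P).
\end{equation}

By \eqref{Qv} we have $\Delta(Q_v)=(\det L_v)^{-1}$ for every $v\in S$. When $v\nmid p$, this lattice is generated by $\#E(K_v)[p^\infty]$. Computing $\Delta(C^\sharp)$ from each of the triangles \eqref{triangles} gives
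\[
\Delta(C_0)\otimes\lambda_\Sigma\simeq\Delta(C^\sharp)\simeq b\cdot\Delta(C_f)\otimes\lambda_\bS^{-1}.
\]
After inverting $p$, these are the isomorphisms induced by \eqref{seq1} and \eqref{seq2}. So, by the definition of $\delta$,
\[
\delta\bigl(b\cdot\Delta(C_f)\bigr)=\Delta(C_0)\otimes\lambda_\Sigma\otimes\lambda_\bS .
\]
Now apply $\disc\otimes\Log\otimes\Log$. Using \eqref{step1}, \eqref{step2} and Lemma~\ref{atp}, we find
\[
b\,s\,t^{-2}\cdot\Reg_\Sigma\sim\bar D\cdot\prod_{\pp\mid p}c_\pp^{-2}L_\pp(E,1)^2 .
\]
By Proposition~\ref{away} we have $\bar D=g(\one)\,\bar\cF_\Sigma$. On substituting the value of $g(\one)$, the factor $b$ cancels and we obtain \eqref{formula}.\qed

\subsection{Proof of Theorem~\ref{C}}

(i) The set $\Sigma$ is stable under $\Gal(K/K_0)$. By inflation--restriction, the $\chi$-eigenspace of $S_\Sigma$ is the corresponding space $S_{\{\pp_0\}}$ for the curve $E^\chi$ and the extension $K_0/\Q$, where the degree is $1$. Its dimension is at least $r_\chi-1$, as in the proof of Proposition~\ref{order}. If $r_\chi=0$, then by Lemma~\ref{zero} it is the kernel of an alternating form on a line, and so has dimension $1$. Thus $\dim S_\Sigma\geqslant\sum_\chi|r_\chi-1|$, and Theorem~\ref{A} applies. The second inequality holds because $\sum_\chi(r_\chi-1)=r-d$.

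(ii) Here $r=d$. By Lemma~\ref{explicit} and Theorem~\ref{A}, it suffices to show that $\loc_\Sigma$ is injective. We follow Brumer's argument for units \cite{Brumer}; see \cite{BSW} for related results on abelian varieties.

Fix an embedding $\bar\Q\subset\bar\Q_p$ inducing $\pp_0$. The map $\loc_\Sigma$ is $\Gal(K/K_0)$-equivariant, and each character occurs exactly once in $E(K)\otimes\bar\Q$. So it is enough to show that
\[
\log:E(K)\otimes\bar\Q\longrightarrow\bar\Q_p
\]
does not vanish on any eigenline. If $F$ is multiquadratic, each eigenline is spanned by a point of infinite order, whose logarithm is non-zero.

If $E$ has no complex multiplication, we use the $p$-adic analytic subgroup theorem \cite{FP}, in the following form. Let $P$ be an algebraic point of infinite order on an abelian variety over $\bar\Q$, and suppose that $\log P$ lies in a subspace of the Lie algebra defined over $\bar\Q$. Then $P$ lies in an algebraic subgroup whose Lie algebra is contained in that subspace. A non-trivial $\bar\Q$-linear relation among $\log P_1,\dots,\log P_d$ would thus place $(P_1,\dots,P_d)$ in a proper algebraic subgroup of $E^d$. As ${\rm End}(E_{\bar\Q})=\Z$, this contradicts the independence of the $P_i$. Hence $\log$ is injective on $E(K)\otimes\bar\Q$.\qed

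\end{document}
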